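\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The monodromy criterion for algebraic integrability]{An Elementary Proof of the Monodromy Criterion\\ for Algebraic Integrability on an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Etingof and Rains which characterizes algebraically integrable differential operators on an elliptic curve by their monodromy and by their eigenfunctions. The tools are the contraction principle, Cramer's rule, and Liouville's theorem. No differential Galois theory is used, and the singularities are not assumed to be regular.
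\end{abstract}

\maketitle

\section{Introduction}

This paper concerns operators
\[
L=\partial^n+a_2(z)\partial^{n-2}+\cdots+a_n(z),\qquad n\ge 2,
\]
whose coefficients are elliptic functions. Such an operator is algebraically integrable if it commutes with a differential operator of order prime to $n$. Etingof and Rains \cite[Theorem~2.5]{ER} showed that this property is equivalent to each of three properties of the equation $L\psi=\lambda\psi$: trivial monodromy at the poles, triangular monodromy group, and solvability in theta functions. This is the main general theorem of \cite{ER}, and the classification results there are derived from it.

For $n=2$, Gesztesy and Weikard \cite{GW} proved by Floquet theory that $L$ is algebraically integrable exactly when all its eigenfunctions are meromorphic. For arbitrary $n$, Weikard \cite{W} showed that if all eigenfunctions are meromorphic, then there is a basis of Floquet solutions for all but finitely many $\lambda$. The proof in \cite{ER} follows a different route, due to Chalykh, Etingof, and Oblomkov \cite{CEO} (see also \cite{Ch}). It is brief because it rests on substantial results: the Segal--Wilson theorem on the poles of algebraically integrable operators \cite[Theorem~6.10]{SW}, the Zariski density of the monodromy group in the differential Galois group of a Fuchsian equation, and the reductivity theorem and integrability criterion of Braverman, Etingof, and Gaitsgory \cite{BEG}.

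Our proof needs none of these results. As in \cite{GW}, we use two periods with different directions, and we begin with the leading asymptotics of their Floquet solutions. Three short arguments then give the theorem.
\begin{enumerate}
\item If the monodromy had a common eigenvector without being Abelian, a quotient of two Wronskians would be a rational function of $\lambda$ growing like a fractional power.
\item If the monodromy is Abelian, a commuting operator is obtained by solving one finite system of linear equations and clearing denominators.
\item If there is a commuting operator, a count of the roots of one indicial polynomial shows that the common eigenfunctions are meromorphic.
\end{enumerate}
We also get a little more than the original statement. One common eigenvector of the monodromy suffices in place of triangularity. Regularity of the singularities, which the argument of \cite{ER} takes as given when it starts from the monodromy, comes out as a consequence.

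In Section~\ref{sec2} we state the theorem and construct the Floquet solutions. Section~\ref{sec3} carries out steps (1) and (2). Section~\ref{sec4} carries out step (3) and completes the proof. The classical facts about commuting operators that we need are proved where they occur.

\section{Algebraic integrability and Floquet solutions}\label{sec2}

\subsection{Ellipticity of commuting operators}

Fix a lattice $\Gamma\subset\C$, put $E=\C/\Gamma$, and let the $a_i$ be meromorphic functions on $E$, with poles of any order. We call $L$ \emph{algebraically integrable} if $[L,M]=0$ for some nonzero differential operator $M$ whose order is prime to $n$. The coefficients of $M$ may be taken smooth on an interval or holomorphic on a disc. By the following lemma of Schur \cite{Sc}, the choice does not matter.

\begin{lem}\label{schur}
If $[L,M]=0$, then the leading coefficient of $M$ is constant, and all its coefficients are elliptic functions, regular wherever $L$ is.
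\end{lem}

\begin{proof}
Solving term by term, we find a formal pseudodifferential operator $K=\partial+\cdots$ with $K^n=L$, whose coefficients are polynomials in the $a_i$ and their derivatives. If $A=c(z)\partial^j+\cdots$ commutes with $L$, then $nc'=0$, since this is the coefficient of $\partial^{n+j-1}$ in $[L,A]$. So $A-cK^j$ commutes with $L$ and has lower order. Iterating, we get $M=\sum_{j\le m}c_jK^j$ with $c_j\in\C$.
\end{proof}

\subsection{The criterion}

Consider the equation
\begin{equation}\label{eig}
L\psi=\lambda\psi,\qquad \lambda\in\C,
\end{equation}
on $E$ with the poles of $L$ removed, and let $G_\lambda$ be its monodromy group. Let $\theta$ be the odd Jacobi theta function of $\Gamma$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[$(i)$] $L$ is algebraically integrable.
\item[$(ii)$] For every $\lambda$, equation \eqref{eig} has trivial monodromy around each pole of $L$.
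\item[$(iii)$] For every $\lambda$, the group $G_\lambda$ is upper triangular in a suitable basis.
\item[$(iv)$] For all but finitely many $\lambda$, the solution space of \eqref{eig} is spanned by functions
\begin{equation}\label{theta}
e^{\beta z}\prod_{i=1}^N\frac{\theta(z-\alpha_i)}{\theta(z-\beta_i)}.
\end{equation}
\item[$(v)$] The set of $\lambda$ for which $G_\lambda$ has a common eigenvector has an accumulation point in $\C$.
\end{enumerate}
\end{thm}

The equivalence of $(i)$--$(iv)$ is \cite[Theorem~2.5]{ER}. Condition $(v)$ shows in particular that $(iii)$ need only be required for generic $\lambda$.

\subsection{Floquet solutions for large $\lambda$}

Choose nonzero $\omega_1,\omega_2\in\Gamma$ with $(\omega_1/\omega_2)^n\notin\R$. This is possible since periods have infinitely many directions. The lines through the poles of $L$ in the directions $\omega_1,\omega_2$ form two discrete families. Let $D$ be an open disc, with center $z_0$, whose closure meets none of these lines. Then the $a_i$ are bounded on both strips $D+\R\omega_1$ and $D+\R\omega_2$.

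Let $V_\lambda$ be the space of solutions of \eqref{eig} on $D$. Continuation along the strips defines elements $T_1,T_2\in G_\lambda$ by $(T_i\psi)(z)=\psi(z+\omega_i)$. For $z\in D$, we call $\psi(z),\psi'(z),\dots,\psi^{(n-1)}(z)$ the \emph{coordinates at $z$} of $\psi\in V_\lambda$. In the coordinates at $z_0$, the monodromy along any loop is a matrix of entire functions of $\lambda$. Note also that a differential operator which kills $V_\lambda$ for infinitely many $\lambda$ is zero, as its kernel is infinite-dimensional.

Put $\zeta=e^{2\pi\sqrt{-1}/n}$. All estimates below refer to $|\lambda|\to\infty$ and are uniform in $\arg\lambda$. The next lemma is a periodic version of the classical asymptotics of Birkhoff \cite{Bi}.

\begin{lem}\label{floq}
For large $|\lambda|$, one of $T_1,T_2$ has $n$ distinct eigenvalues. Its eigenvectors $\psi_k$ can be normalized and labeled by the roots of $k^n=\lambda$ so that, for each $s\ge0$ and $z\in D$,
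\begin{equation}\label{asym}
\psi_k^{(s)}(z)=k^se^{k(z-z_0)}(1+o(1)).
\end{equation}
\end{lem}

\begin{proof}
If $\re\omega k=\re\omega k'$ for two distinct $n$-th roots $k,k'$ of $\lambda$, then $\omega k'=\overline{\omega k}$, so $\omega^n\lambda$ is real. This cannot happen for both $\omega=\omega_1$ and $\omega=\omega_2$. By compactness of the circle $|\lambda|=1$ and scaling, there is $\delta>0$ such that for each $\lambda\neq0$, some $\omega\in\{\omega_1,\omega_2\}$ satisfies
\begin{equation}\label{sep}
|\re\omega(k-k')|\ge\delta|k|\qquad\text{for all roots } k\ne k'.
\end{equation}
We work on the strip $D+\R\omega$.

Fix a root $k$. The vector $(k^{-s}\psi^{(s)})_{0\le s<n}$ satisfies a first order system with matrix $kC+O(1/k)$, where $C$ is a cyclic permutation matrix. We diagonalize $C$ by setting $k^{-s}\psi^{(s)}=\sum_{j=0}^{n-1}\zeta^{js}y_j$. Then \eqref{eig} becomes
\[
y_j'=\zeta^jk\,y_j+(Ry)_j,
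\]
where the matrix $R(z)$ is $\omega$-periodic and is $O(1/k)$ on the strip. Put $y=fw$, where $f$ is a scalar function and $w=(1,w_1,\dots,w_{n-1})$. The system takes the form
\begin{equation}\label{ric}
f'=\big(k+(Rw)_0\big)f,\qquad
w_j'-(\zeta^j-1)k\,w_j=(Rw)_j-(Rw)_0\,w_j\quad(1\le j<n).
\end{equation}

Let $B$ be the Banach space of bounded holomorphic $\omega$-periodic functions on the strip. If $\re c\omega\neq0$, then $\partial-c$ has the right inverse
\[
g\mapsto\omega\int_0^{\pm\infty}e^{c\omega t}g(z-\omega t)\,dt
\]
on $B$, where the sign is chosen to make the exponential decay. Its norm is at most $|\omega|/|\re c\omega|$, which for $c=(\zeta^j-1)k$ is $O(1/k)$ by \eqref{sep}. On the unit ball of $B^{n-1}$, the right sides of the equations for the $w_j$ have size and Lipschitz constant $O(1/k)$. So the contraction principle gives a solution with $w_j\in B$ and $w_j=O(1/k^2)$ for $1\le j<n$.

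Take $f=\exp\int_{z_0}^z(k+(Rw)_0)$ and $\psi_k=f\cdot(1+w_1+\cdots+w_{n-1})$. Then $e^{-k(z-z_0)}\psi_k\to1$ uniformly on $D$, and \eqref{asym} follows from Cauchy's estimates. Moreover, $\psi_k(z+\omega)=\rho_k\psi_k(z)$ with a constant $\rho_k=e^{k\omega+o(1)}$. By \eqref{sep}, the $n$ numbers $\rho_k$ have distinct absolute values.
\end{proof}

\section{From monodromy to a commuting operator}\label{sec3}

\subsection{Common eigenvectors}

\begin{prop}\label{abel}
If condition $(v)$ holds, then $G_\lambda$ is Abelian for all $\lambda$.
\end{prop}

\begin{proof}
Let $U_\lambda\subset V_\lambda$ be the space of vectors fixed by the commutator subgroup of $G_\lambda$. It is $G_\lambda$-invariant, it contains every common eigenvector, and it is defined by linear equations whose coefficients are entire in $\lambda$. Among the minors of this system that do not vanish identically, choose one of maximal size, say $n-d$. Away from its zeros we have $\dim U_\lambda=d$, and Cramer's rule gives a basis $f_1,\dots,f_d$ of $U_\lambda$ whose coordinates at $z_0$ are meromorphic functions of $\lambda\in\C$. By $(v)$, $d\ge1$. If $d=n$, then all the equations vanish identically, and we are done.

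Suppose that $0<d<n$. Writing $W$ for the Wronskian at $z_0$, consider
\[
h(\lambda)=\frac{W(f_1',\dots,f_d')}{W(f_1,\dots,f_d)}.
\]
Both Wronskians are meromorphic in $\lambda$, and their ratio does not depend on the basis of $U_\lambda$. Let $|\lambda|$ be large, with $\lambda$ not a zero of the chosen minor. Since $U_\lambda$ is invariant under $T_1$ and $T_2$, it is spanned by $d$ of the $\psi_k$, say for $k=k_1,\dots,k_d$. In this basis, by \eqref{asym}, the denominator is asymptotic to the Vandermonde determinant of $k_1,\dots,k_d$, and the numerator to $k_1\cdots k_d$ times the same determinant. Hence $h$ is meromorphic on $\C$ and
\[
|h(\lambda)|=|\lambda|^{d/n}(1+o(1)).
\]
By Liouville's theorem $h$ is rational, so $d/n$ is an integer. This is a contradiction.
\end{proof}

\begin{rem}
The space $U_\lambda$ is the one used in Shemesh's test for a common eigenvector \cite{Sh}. The proof shows that the monodromy is irreducible over the field of meromorphic functions of $\lambda$. For the Floquet matrix of a single period, Papanicolaou \cite[Theorem~2]{Pa} proved such irreducibility by analytic continuation of the multipliers. An algebraic counterpart is \cite[Theorem~1.6]{BEG}.
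\end{rem}

\subsection{Construction of the commuting operator}

In Krichever's theory \cite{Kr}, the value of $\psi'/\psi$ at a fixed point is a rational function on the spectral curve. We specify the corresponding endomorphism of $V_\lambda$ by linear equations, which lets us avoid constructing the curve.

\begin{prop}\label{constr}
If $T_1T_2=T_2T_1$ for all $\lambda$, then $L$ commutes with a monic operator of order congruent to $1$ modulo $n$.
\end{prop}

\begin{proof}
Consider the linear equations
\begin{equation}\label{syst}
XT_1=T_1X,\qquad XT_2=T_2X,\qquad (X\psi)(z_0)=\psi'(z_0)\quad\text{for all }\psi\in V_\lambda,
\end{equation}
for an endomorphism $X$ of $V_\lambda$. For large $|\lambda|$, both $T_1$ and $T_2$ are diagonal in the basis $\psi_k$, and one of them has distinct eigenvalues. So \eqref{syst} has exactly one solution, namely
\[
X\psi_k=x_k\psi_k,\qquad x_k=\psi_k'(z_0)/\psi_k(z_0)=k(1+o(1)).
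\]
In the coordinates at $z_0$, the coefficients of \eqref{syst} are entire in $\lambda$. By Cramer's rule, $X$ extends to a meromorphic function of $\lambda\in\C$.

Let $X(z,\lambda)=(X_{rs})_{0\le r,s<n}$ be the matrix of $X$ in the coordinates at $z\in D$, so that
\[
(X\psi)^{(r)}(z)=\sum_sX_{rs}(z,\lambda)\,\psi^{(s)}(z).
\]
Fix a root $k$ and substitute $\psi=\psi_{\zeta^jk}$. By \eqref{asym},
\[
\sum_s k^{s-r-1}X_{rs}\cdot\big(\zeta^{js}+o(1)\big)=\zeta^{j(r+1)}+o(1),\qquad j=0,\dots,n-1.
\]
Since the matrix $(\zeta^{js})$ is invertible, we obtain
\begin{equation}\label{growth}
X_{rs}(z,\lambda)=O(k^{r+1-s}),\qquad X_{01}(z,\lambda)=1+o(1).
\end{equation}
In particular, $X(z_0,\lambda)$ is rational in $\lambda$. Let $p(\lambda)$ be a monic common denominator of its entries, and put $e=\deg p$.

The matrix $X(z,\lambda)$ is conjugate to $X(z_0,\lambda)$ by the fundamental matrix of \eqref{eig}. Hence $p(\lambda)X(z,\lambda)$ is holomorphic on $D\times\C$. By \eqref{growth} and Liouville's theorem,
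\[
p(\lambda)X_{0s}(z,\lambda)=\sum_{i\ge0,\ ni+s\le ne+1}b_{si}(z)\lambda^i,\qquad b_{1e}=1,
\]
with $b_{si}$ holomorphic on $D$. Therefore
\[
M=\sum_{s,i}b_{si}(z)\,\partial^sL^i
\]
is monic of order $ne+1$. For large $|\lambda|$ it acts on $V_\lambda$ as $p(\lambda)X$, and so preserves $V_\lambda$. Thus $[L,M]$ kills all these spaces, and $[L,M]=0$.
\end{proof}

\begin{exam}
For the Lam\'e operator $L=\partial^2-2\wp$, the construction gives $p(\lambda)=\lambda-\wp(z_0)$ and
$M=\partial^3-3\wp\,\partial-\frac32\wp'-\frac12\wp'(z_0)$.
\end{exam}

\section{From a commuting operator to theta functions}\label{sec4}

In the next two subsections we assume that $[L,M]=0$, where $M$ has order $m$ prime to $n$. By Lemma~\ref{schur}, $M$ has elliptic coefficients, and we may take it to be monic.

\subsection{The Burchnall--Chaundy relation}

The following facts go back to \cite{BC}.

\begin{lem}\label{bc}
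For all but finitely many $\lambda$, the space $V_\lambda$ has a basis of functions $\psi$ such that $\psi'/\psi$ is elliptic. Also, there are constants $c_{ij}$ such that
\begin{equation}\label{rel}
M^n-L^m=\sum_{ni+mj<mn}c_{ij}L^iM^j.
\end{equation}
\end{lem}

\begin{proof}
The operator $M$ preserves $V_\lambda$. Eliminating higher derivatives by means of \eqref{eig}, we see that its matrix $\mathsf M(z,\lambda)$ in the coordinates at $z$ is polynomial in $\lambda$ and elliptic in $z$. Since $M$ commutes with $T_1$ and $T_2$, the $\psi_k$ are its eigenvectors for large $|\lambda|$. By \eqref{asym}, the eigenvalues are $k^m(1+o(1))$.

As $\gcd(m,n)=1$, the numbers $k^m$ are the $n$ distinct roots of $t^n-\lambda^m$. So the characteristic polynomial of $M$ on $V_\lambda$ equals $t^n-\lambda^m$ plus terms $\lambda^it^j$ with $ni+mj<mn$. By the Cayley--Hamilton theorem, a relation \eqref{rel} holds on every $V_\lambda$, hence identically.

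The discriminant of the characteristic polynomial is a polynomial in $\lambda$, and is nonzero for large $|\lambda|$. Away from its roots, $M$ has $n$ distinct eigenvalues on $V_\lambda$. If $M\psi=t\psi$ with $0\ne\psi\in V_\lambda$, then $(\psi,\psi',\dots,\psi^{(n-1)})$ spans the kernel of $\mathsf M(z,\lambda)-t$. By Cramer's rule it is proportional to a vector of elliptic functions, so $\psi'/\psi$ is elliptic.
\end{proof}

\subsection{Poles and residues of $\psi'/\psi$}

Let $A=\sum_sc_s(z)\partial^s$ be a nonzero operator whose coefficients are meromorphic at $z=0$. Put $v(A)=\max_s(s-\ord_0c_s)$. Then
\[
Az^x=P_A(x)\,z^{x-v(A)}+\text{higher powers of }z.
\]
Here the \emph{indicial polynomial} $P_A$ is nonzero, and its degree is the largest $s$ at which the maximum is attained. No regularity is needed for this definition. Clearly,
\begin{equation}\label{mult}
v(AB)=v(A)+v(B),\qquad P_{AB}(x)=P_A(x-v(B))\,P_B(x).
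\end{equation}
Also $v(A\pm B)\le\max(v(A),v(B))$, with equality if $v(A)\neq v(B)$.

Comparing the leading terms of commuting operators is a classical device; see \cite{Di} and \cite[Corollary~2.4]{ER}. We apply it after conjugating by an eigenfunction. This controls the order of a pole and its residue at the same time.

\begin{lem}\label{local}
Let $0\ne\psi\in V_\lambda$, and suppose that $u=\psi'/\psi$ is elliptic. Then all poles of $u$ are simple and have integer residues.
\end{lem}

\begin{proof}
Take any point of $\C$ as the origin. Let $\tilde L=\psi^{-1}L\psi$ and $\tilde M=\psi^{-1}M\psi$. These operators arise from $L$ and $M$ by the substitution $\partial\mapsto\partial+u$. So they have elliptic coefficients, commute, and satisfy \eqref{rel}. Moreover,
\[
\tilde L=\partial^n+nu\,\partial^{n-1}+\cdots,\qquad \tilde L\,1=\lambda.
\]
Put $\nu=v(\tilde L)\ge n$ and $\mu=v(\tilde M)\ge m$, and let $P$ and $Q$ be the indicial polynomials of $\tilde L$ and $\tilde M$. Since $\tilde L\,1$ has no pole, $P(0)=0$.

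Let $\kappa=\max(\nu/n,\mu/m)$. Each term on the right of \eqref{rel} has $v\le\kappa(ni+mj)<\kappa mn$. If $n\mu\neq m\nu$, then the left side has $v=\kappa mn$, which is impossible. So $\mu/\nu=m/n$, and $\mu$ has order exactly $n$ in the group $\Z/\nu\Z$.

By \eqref{mult}, the equality $\tilde L\tilde M=\tilde M\tilde L$ gives
\[
P(x-\mu)\,Q(x)=Q(x-\nu)\,P(x).
\]
Compare the roots of the two sides in $\C/\nu\Z$. The roots of $Q$ cancel, so the roots of $P$, taken modulo $\nu$, are invariant under the shift by $\mu$. Thus $P$ has a root in each of the $n$ distinct classes $0,\mu,\dots,(n-1)\mu$, and $\deg P=n$.

This means that the term $\partial^n$ attains the maximum defining $v(\tilde L)$, so $\nu=n$. Hence the coefficient $nu$ of $\partial^{n-1}$ has at most a simple pole, and the roots of $P$ are integers, one in each class modulo $n$. If $\rho$ is the residue of $u$, then
\[
P(x)=x(x-1)\cdots(x-n+1)+n\rho\,x(x-1)\cdots(x-n+2)+\cdots,
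\]
so the sum of the roots is $n(n-1)/2-n\rho$. This sum is congruent to $0+1+\cdots+(n-1)$ modulo $n$. Therefore $\rho\in\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
$(i)\Rightarrow(iv)$. Let $\psi$ belong to the basis from Lemma~\ref{bc}. By Lemma~\ref{local}, the elliptic function $u=\psi'/\psi$ has simple poles with integer residues, and the sum of these residues over $E$ is zero. So we can choose points $\alpha_i,\beta_i$ such that
\[
u(z)-\sum_{i=1}^N\left(\frac{\theta'(z-\alpha_i)}{\theta(z-\alpha_i)}-\frac{\theta'(z-\beta_i)}{\theta(z-\beta_i)}\right)
\]
is elliptic and has no poles. It is then a constant $\beta$, and $\psi$ is a multiple of \eqref{theta}.

$(iv)\Rightarrow(ii)$. The functions \eqref{theta} are single-valued on $\C$. So the monodromy around a pole is trivial for all but finitely many $\lambda$, and by continuity for all $\lambda$.

$(ii)\Rightarrow(iii)$. The monodromy factors through $\pi_1(E)=\Gamma$, and commuting matrices can be simultaneously triangularized.

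$(iii)\Rightarrow(v)$. The first basis vector is a common eigenvector.

$(v)\Rightarrow(i)$. Apply Propositions~\ref{abel} and~\ref{constr}.
\end{proof}

\begin{rem}
In the notation of Lemma~\ref{local}, we now know that $\psi$ is meromorphic, of order $\rho$ at the origin. Applying \eqref{mult} to $L=\psi\tilde L\psi^{-1}$ gives $v(L)=n$ and $P_L(x)=P(x-\rho)$. So each of the conditions $(i)$--$(v)$ implies that $L$ has regular singularities, with integer indices that are distinct modulo $n$. For elliptic coefficients, this recovers the facts \cite[Theorem~2.1 and Corollary~2.4]{ER} on which the original proof relies.
\end{rem}

\end{document}
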